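\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\del}{del}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{How badly can a collapse of the simplex get stuck?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lofano and Newman showed that a collapse of the simplex on $n\ge 8$ vertices can get stuck in dimension $d\geq 1$ exactly when $2\le d\le n-4$. For every such $n$ and $d$ we construct a collapse that gets stuck at a complex with the largest possible number of faces in each dimension, and on which every discrete Morse function has $\Omega\bigl(\binom{n-3}{d}\bigr)$ critical cells of dimension $d$. This order is optimal, uniformly in $n$ and $d$. When $d/n\to1$ we also find the optimal constant, which is $1$.
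\end{abstract}

\section{Introduction}

A face of a simplicial complex is \emph{free} if exactly one other face contains it, and an \emph{elementary collapse} deletes these two faces. Collapses go back to Whitehead \cite{Wh}, and performing them greedily is the basic way to simplify a complex before computing with it. The greedy method can fail even on a simplex. Benedetti and Lutz \cite{BL} collapsed the simplex on $8$ vertices to a dunce hat, which has no free face, and by Bagchi and Datta \cite{BD} fewer vertices do not suffice. Lofano and Newman \cite{LN} then proved that a collapse of the simplex on $n$ vertices can get stuck in dimension $d\ge1$ if and only if $n\ge8$ and $2\le d\le n-4$.

That theorem measures a bad collapse by its dimension alone. One may also ask how large the remaining complex $X$ can be, and how far it can be from collapsible. For the second question, let $\mu(X)$ be the least number of critical $d$-cells of a discrete Morse function on the $d$-complex $X$. Equivalently, $\mu(X)$ is the least number of $d$-faces that must be deleted before the others can be collapsed away. The theorem of \cite{LN} gives only $\mu(X)\ge1$, and for $d=2$ its complexes have only $2n+1$ triangles. We answer both questions with a single complex.

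\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ with the following property. For all $n\ge8$ and $2\le d\le n-4$, the simplex on $n$ vertices collapses to a $d$-complex $X$ with no free faces such that
\begin{itemize}
\item[(a)] $X$ has complete $(d-1)$-skeleton and $\binom{n-1}{d}$ faces of dimension $d$;
\item[(b)] $\mu(X)\ge \kappa\binom{n-3}{d}$.
\end{itemize}
Conversely, every $d$-complex $X'$ to which this simplex collapses has at most $\binom{n-1}{d}$ faces of dimension $d$, and satisfies $\mu(X')\le2\binom{n-3}{d}$.
\end{theorem}

In high dimensions the two bounds on $\mu$ meet.

\begin{theorem}\label{sharp}
For every $\varepsilon>0$ there is $\eta>0$ such that, for $(1-\eta)n\le d\le n-4$, Theorem \ref{main} holds with $1-\varepsilon$ in place of $\kappa$ and $1+\varepsilon$ in place of the factor $2$.
\end{theorem}

For example, in dimension $n-4$ the worst value of $\mu$ is $(1-o(1))n$. We do not determine the best constant when $d/n$ stays away from $1$.

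\begin{corollary}\label{cor}
Let $n\ge8$.
\begin{itemize}
\item[(a)] For $2\le d\le n-4$, the shortest collapse of the simplex on $n$ vertices that gets stuck in dimension $d$ has exactly $\sum_{i>d}\binom{n-1}{i}$ steps. For $d=n-4$ this is $\binom n2+1$.
\item[(b)] Over all complexes to which this simplex collapses, the largest number of critical cells of an optimal discrete Morse function is $\Theta(2^n/\sqrt n)$.
\end{itemize}
\end{corollary}

In the language of Kalai \cite{Ka}, part (a) of Theorem \ref{main} says that $X$ is a hypertree. Our two lists on eight vertices are adapted from \cite{LN}, as is the use of Alexander duality. Bolognini and Sentinelli \cite{BS} recently used an $8$-vertex complex of the same kind as our first list to disprove Simon's conjecture. Forcing critical cells with many disjoint dunce hats is an idea of Adiprasito, Benedetti and Lutz \cite{ABL}, who apply it to barycentric subdivisions. Our high-dimensional bound is a dimension count in the spirit of the linear algebra method for bootstrap percolation \cite{BBMR}.

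\section{Preliminaries}

Every complex has a fixed ground set $V$, usually $[n]=\{1,\dots,n\}$. An \emph{anticollapse} is the reverse of an elementary collapse, and a complex is \emph{anticollapsible} if the full simplex on $V$ collapses to it. We write $\sigma+v$ and $\sigma-v$ for adding and removing an element, and $v*L$ for the cone over $L$. The \emph{ridges} of a $d$-complex are its $(d-1)$-faces.

\subsection{Discrete Morse theory}

We describe discrete Morse functions \cite{Fo} by acyclic matchings \cite{Ch}. These are matchings of faces with faces of one dimension higher that have no alternating cycle between two consecutive dimensions. The unmatched faces are \emph{critical}.

A \emph{core} of a $d$-complex is a nonempty family of $d$-faces such that no ridge lies in exactly one member. The next lemma is standard; compare \cite{EG,JP}.

\begin{lemma}\label{core}
For a $d$-complex $X$, the number $\mu(X)$ is the least size of a family of $d$-faces that meets every core.
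\end{lemma}

\begin{proof}
Suppose a core has no critical member. Pass repeatedly from a member to the ridge matched with it, and then to another member containing that ridge. This produces an alternating cycle. Conversely, if $F$ meets every core, the $d$-faces outside $F$ can be removed one at a time, each with a ridge that lies in no other remaining one. These pairs form an acyclic matching.
\end{proof}

\begin{lemma}\label{glue}
Cones are anticollapsible. If $\del(v,X)$ and $\link(v,X)$ are anticollapsible on $V-v$, then $X$ is anticollapsible on $V$. In particular, paths are anticollapsible.
\end{lemma}

\begin{proof}
For a cone with apex $v$, add the missing pairs $(\tau,\tau+v)$ in order of size. For the second claim, first expand the deletion to the simplex on $V-v$. Then add $(\tau+v,\sigma+v)$ for each step $(\tau,\sigma)$ in an expansion of the link. For a path, use induction with $v$ a leaf.
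\end{proof}

\subsection{The upper bounds}

\begin{proposition}\label{upper}
Let $X$ be an anticollapsible $d$-complex on $[n]$, where $2\le d\le n-4$. Then $X$ has at most $\binom{n-1}{d}$ faces of dimension $d$, and
\[
\mu(X)\le\min\left\{\binom{n-2}{d},\binom{n-2}{d+1}\right\}=\frac{n-2}{\max\{n-2-d,\,d+1\}}\binom{n-3}{d}\le2\binom{n-3}{d}.
\]
\end{proposition}

\begin{proof}
The boundaries of the $d$-faces of $X$ are linearly independent, and they lie in the $\binom{n-1}{d}$-dimensional space of $(d-1)$-cycles of the simplex. This proves the first claim.

For each vertex $v$, every core has a member avoiding $v$: if all members contained $v$, each ridge $\sigma-v$ would lie in just one of them. Averaged over $v$, the number of $d$-faces avoiding $v$ is at most $\frac{n-d-1}{n}\binom{n-1}{d}<\binom{n-2}{d}$. This gives the first bound on $\mu(X)$.

Now fix a collapse of the simplex to $X$, and let $T$ be the family of $(d+2)$-element sets that are removed as free faces. All sets with at least $d+2$ elements are removed, so counting down from $[n]$ gives $|T|=\binom{n-1}{d+2}$. Put $F_v=\{\rho-v: v\in\rho\in T\}$. The average size of $F_v$ is $\frac{d+2}{n}|T|<\binom{n-2}{d+1}$, so it suffices to show that $F_v$ meets every core $C$.

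Suppose it does not. Among the members of $C$ that avoid $v$, choose $\sigma$ so that $\sigma+v$ is removed earliest. Since $\sigma+v\notin T$, it is removed together with a free face $\sigma+v-i$, and $i\ne v$ because $\sigma\in X$. The ridge $\sigma-i$ lies in another member $\sigma'$ of $C$. As $\sigma+v-i\notin X$, this member avoids $v$. Then $\sigma'+v$ contains the free face $\sigma+v-i$, so it was removed before $\sigma+v$. This is a contradiction.
\end{proof}

\subsection{Hypertrees and Alexander duality}

A \emph{$d$-hypertree} on $[n]$ is a $\mathbb Q$-acyclic $d$-complex with complete $(d-1)$-skeleton. It has exactly $\binom{n-1}{d}$ faces of dimension $d$.

\begin{definition}
A $d$-hypertree is \emph{stuck} if it is anticollapsible and every ridge lies in at least two $d$-faces.
\end{definition}

A stuck hypertree has no free faces, and its $d$-faces form a core.

The Alexander dual of $X$ is $X^*=\{\sigma\subseteq[n]:[n]\setminus\sigma\notin X\}$. Duality exchanges collapses and anticollapses, so $X$ is anticollapsible if and only if $X^*$ is collapsible \cite[Section 2.2]{LN}. Throughout we put
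\[
e=n-d-2 .
\]
Taking complements shows that $X$ is a stuck $d$-hypertree if and only if $X^*$ is a collapsible $e$-hypertree in which any $e+2$ vertices span at most $e$ faces of dimension $e$. For $e=2$ the last condition says that no four vertices span three triangles, or equivalently that all vertex links are triangle-free graphs. Following \cite{BS}, we call such a hypertree \emph{quiet}.

\section{Constructions}

We first build stuck hypertrees on the boundary of the range, that is, for $n=8$, for $d=2$ and for $d=n-4$. An induction then fills in the rest.

\subsection{Explicit constructions for $n=8$}\label{eight}

In our lists a face is written as a word. Erasing its last digit gives a face that lies in no later entry, so each list is also a sequence of elementary collapses.

Let $Y_8$ be the complete graph on $[8]$ together with the triangles
\begin{gather*}
176,\ 235,\ 246,\ 583,\ 267,\ 673,\ 356,\ 378,\ 364,\ 381,\ 134,\\
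145,\ 457,\ 468,\ 487,\ 681,\ 182,\ 165,\ 125,\ 287,\ 257 .
\end{gather*}
This is a relabeling of the complex $Y_8^2$ of \cite{LN}. The collapses leave the tree with edges $15$, $27$, $34$, $47$, $56$, $57$, $78$, and every vertex link is triangle-free. So $Y_8$ is collapsible and quiet. The labels are chosen so that
\begin{equation}\label{nonfaces}
123,\ 234,\ 345,\ 456,\ 567,\ 678,\ 348,\ 458,\ 578\ \notin Y_8 .
\end{equation}

Let $W$ be the complete $2$-skeleton on $[8]$ together with the tetrahedra
\begin{gather*}
2378,\ 2386,\ 2784,\ 2685,\ 2458,\ 3576,\ 3671,\ 2471,\ 2481,\ 4583,\ 3581,\ 1285,\\
1368,\ 1387,\ 1672,\ 1275,\ 1253,\ 1234,\ 1246,\ 2346,\ 2356,\ 2567,\ 1354,\ 1347,\\
3478,\ 3486,\ 3456,\ 1475,\ 1456,\ 1468,\ 1568,\ 1578,\ 4567,\ 4678,\ 5678 .
\end{gather*}
After these collapses the remaining triangles are
\begin{gather*}
126,\ 137,\ 148,\ 158,\ 168,\ 178,\ 236,\ 246,\ 285,\ 257,\ 267,\\
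346,\ 356,\ 368,\ 378,\ 457,\ 468,\ 478,\ 568,\ 578,\ 678,
\end{gather*}
and collapsing them leaves the tree with edges $18$, $27$, $38$, $48$, $58$, $68$, $78$. Of the $56$ sets of five vertices, $33$ span three tetrahedra, $19$ span two, three span one, and one spans none. Hence $W^*$ is a stuck $3$-hypertree.

The complex $W$ comes from $Y_8^3$ of \cite{LN} by replacing $1467,2348,2578$ with $1257,1568,5678$. Some change is needed, since in the arXiv version of \cite{LN} the set $23478$ spans four facets of $Y_8^3$.

\subsection{Dimension two}

\begin{lemma}\label{close}
Let $H$ be an anticollapsible $2$-hypertree on $k$ vertices whose free edges all lie on a Hamiltonian path $Q=(b,c,\dots,z)$. Suppose that $H$ has a triangle $abc$ with $a\ne z$. Then some stuck $2$-hypertree on $k+3$ vertices contains all triangles of $H$ other than $abc$.
\end{lemma}

\begin{proof}
Let $w,u,u'$ be new vertices. By Lemma \ref{glue}, $H_1=H\cup(w*Q)$ is an anticollapsible hypertree. Its only free edges are $wb$ and $wz$. Choose Hamiltonian paths of $H_1$ of the form
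\[
P=(a,b,c,w,z,\dots,z'),\qquad P'=(a,c,b,w,z,\dots,z'),
\]
agreeing from $w$ onwards, and put
\[
H_2=(H_1\setminus\{abc\})\cup(u*P)\cup(u'*P')\cup\{uu'a,\ uu'z'\}.
\]
This complex has a complete graph, and each edge at $u$ or $u'$ lies in two triangles. The edges $wb$ and $wz$ gain a triangle, and each edge of $abc$ gains at least one in place of the one it lost. So every edge lies in at least two triangles.

Now perform the following anticollapses.
\begin{enumerate}
\item Add $u'cw$ with $u'bcw$. Every edge of $P$ except $ab$ now lies in the links of both $u$ and $u'$.
\item Walk back along $P$ from $z'$ to $b$. On passing from $y'$ to $y$, add $uu'y$ with $uu'yy'$.
\item Add $u'ab$ with $uu'ab$, and then $abc$ with $u'abc$.
\end{enumerate}
In the resulting complex the link of $u$ is the cone $u'*P$. The deletion of $u$ is $H_1\cup(u'*D)$, where $D$ consists of the triangles $abc$, $bcw$ and the path $(w,z,\dots,z')$. Repeated use of Lemma \ref{glue} shows that $D$, this deletion, and hence $H_2$ are anticollapsible.
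\end{proof}

\begin{proposition}\label{dimtwo}
For every $m\ge8$ there is a stuck $2$-hypertree $X_{m,2}$ on $[m]$. Given $s=7^t$ with $t\ge1$, these can be chosen so that all $X_{m,2}$ with $m\ge s+5$ contain the same $s^2/49$ pairwise disjoint cores on $[s+1]$.
\end{proposition}

\begin{proof}
Let $H$ be an anticollapsible $2$-hypertree on $k\ge5$ vertices whose free edges lie on a Hamiltonian path $Q=(q_1,\dots,q_k)$. Then $H\cup(w*Q)$ satisfies the hypotheses of Lemma \ref{close}, with the path $(q_2,q_1,w,q_k,\dots,q_3)$ and the triangle $wq_2q_1$. We may add any positive number of vertices in this way and then apply the lemma. So for every $m\ge k+4$ some stuck hypertree on $m$ vertices contains $H$.

The dual of the path $(1,2,3,4,5)$ is anticollapsible, with triangles $124,134,135,234,235,245$. Its free edges lie on the path $(3,4,5,1,2)$. The previous paragraph therefore covers all $m\ge9$, and Lemma \ref{close} with $abc=134$ covers $m=8$.

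For the second claim, take the ground set $\mathbb F_7^t\cup\{v\}$. For each affine line $L$, place a copy of $X_{8,2}$ on $L+v$. There are $s(s-1)/42\ge s^2/49$ lines. The copies share no triangle, so they give disjoint cores. Their union has a complete graph and no free edge. Expanding a copy to the simplex on $L+v$ adds only faces with at least two points of $L$. So all copies can be expanded independently, and the result is a cone with apex $v$. The union is thus a stuck hypertree on $s+1$ vertices, and the first paragraph applies to it.
\end{proof}

\subsection{Dimension $n-4$}\label{codim}

Here we work with the dual, and construct collapsible quiet $2$-hypertrees. Each will contain many copies of a small complex $G$, and each copy will later force one critical cell.

We regard rational cochains on a simplex as elements of the exterior algebra on its vertices. The coboundary is then $\delta\xi=\omega\wedge\xi$, where $\omega$ is the sum of the vertices. We write $[a,b,x]$ for $a\wedge b\wedge x$.

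Let $G$ be the complex on $\{0,\dots,7\}$ generated by the triangles
\[
073,\ 371,\ 316,\ 612,\ 426,\ 625,\ 523,\ 534,\ 541,\ 140,\ 403,\ 302,\ 201 .
\]
Define an alternating $1$-cochain $\phi$ by $\phi(1,0)=2$ and $\phi(i,j)=1$ for
\[
ij=37,\ 31,\ 61,\ 42,\ 62,\ 52,\ 53,\ 54,\ 14,\ 40,\ 30,\ 20 ,
\]
with value zero on all other edges. Call the $13$ edges in its support \emph{marked}, and put $\psi=\delta\phi+[1,2,0]$. The following facts are read off from the lists.
\begin{itemize}
\item[(G1)] The listed collapses, followed by the removal of $0$ with the edge $01$, delete exactly the triangles, the marked edges, the edge $07$ and the vertex $0$.
\item[(G2)] Every triangle has at least two marked edges, and no four vertices span three triangles.
\item[(G3)] The cochain $\psi$ vanishes on every triangle of $G$.
\item[(G4)] For $z=3,4,5,6,7$ the pair $\bigl(\psi(2,0,z),-\psi(1,0,z)\bigr)$ is, respectively,
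\[
(0,-2),\quad(1,0),\quad(2,-2),\quad(2,-3),\quad(1,-2).
\]
Each pair has an entry different from $0$ and $-1$.
\end{itemize}

Fix an integer $K\ge20$, and call its positive multiples \emph{helpers}.

\begin{lemma}\label{place}
There is a helper $x_0=x_0(K)$ such that to every non-helper $x>x_0$ one can assign a set $S_x$, consisting of $x$ and seven helpers not exceeding $x-K$, so that:
\begin{itemize}
\item[(i)] two different sets $S_x$ share at most one element;
\item[(ii)] if $z\notin S_x$, then at most one element of $S_x$ lies in a common set $S_y$ with $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the sets in increasing order of $x$. Call two integers adjacent if they lie in a set already chosen. At least $x/(2K)$ helpers are available for $S_x$, and the earlier sets use helpers fewer than $7x$ times. So at least $x/(4K)$ available helpers lie in at most $28K$ sets. From these choose seven at pairwise distance at least $3$.

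Under this rule no integer ever lies in more than $28K+1$ sets. Balls of radius $2$ therefore have size bounded in terms of $K$, and the choice is possible once $x_0$ is large. A failure of (i) or (ii) would give a cycle of two or three sets. The last of them to be chosen would contain two helpers that were at distance at most $2$.
\end{proof}

Place a copy $G_x$ of $G$ on $S_x$, with $x$ in the role of $0$. Any two vertices of $G_x$ differ by at least $K$.

Now fix $m\ge8$, and call an edge marked if it is marked in some $G_x$ with $x\le m$. For $9\le k\le m$, form a path $P_k$ as follows. Start with
\[
(1,\,2,\,\dots,\,k-5,\ k-1,\ k-4,\ k-2,\ k-3).
\]
For each marked edge $jk$ with $j<k$, replace the segment $(j,j+1,j+2)$ by $(j+2,j+1)$. Such $j$ are helpers with $j\le k-K$, so the replacements are far from each other and from both ends. The path $P_k$ visits exactly those $j<k$ for which $jk$ is unmarked. Consecutive vertices on it differ by at most $4$, so its edges are unmarked. Put
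\[
Z=Y_8\cup\bigcup_{9\le k\le m}k*P_k,\qquad Y_m=Z\cup\bigcup_{x\le m}G_x .
\]
The edges of $Z$ are exactly the unmarked edges. By Lemma \ref{place}(i), a marked edge of $G_x$ lies in no triangle of $Y_m$ outside $G_x$.

\begin{proposition}\label{quiet}
For every $m\ge8$, the complex $Y_m$ is a collapsible quiet $2$-hypertree. Hence $X_{m,m-4}:=Y_m^*$ is a stuck hypertree.
\end{proposition}

\begin{proof}
The graph of $Y_m$ is complete. We collapse $Y_m$ to $Y_8$ by removing the vertices $k=m,m-1,\dots,9$ in turn, each together with $G_k$ if that copy exists. If it does not exist, the current link of $k$ is the path $P_k$, so $k$ can be removed by collapses. If it exists, let $f$ be its vertex in the role of $7$. Collapse $k*P_k$ onto $P_k$ together with the edge $kf$, and then apply (G1).

Suppose that four vertices span three triangles. These triangles have a common vertex $y$. If one of them belongs to $G_x$, then by (G2) it has a marked edge at $y$. That edge lies in a second of the three triangles, which must also belong to $G_x$. So all four vertices lie in $S_x$. The third triangle is then in no other copy of $G$. Nor is it in $Z$, since every triangle of $Z$ has two vertices differing by less than $K$. This contradicts (G2).

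So all three triangles lie in $Z$. Since $Y_8$ is quiet, the largest of the four vertices is some $k\ge9$. The other three must be consecutive on $P_k$ and span a triangle of $Z$. Define the \emph{type} of a triple $i<j<l$ to be $(l-j,l-i)$. Three consecutive vertices of $P_k$ have one of the types
\[
(1,2),\quad(1,3),\quad(3,4),\quad(4,5).
\]
A triangle of $Z$ with $l\ge9$ and $l-i\le5$ comes from one of the last four edges of $P_l$, so it has one of the types
\[
(1,5),\quad(1,4),\quad(2,4),\quad(2,3).
\]
Hence our triple lies in $[8]$. But the consecutive triples of the paths $P_k$ that lie in $[8]$ are all listed in \eqref{nonfaces}.
\end{proof}

\subsection{Induction}

We now have stuck hypertrees $X_{m,2}$ and $X_{m,m-4}$ for all $m\ge8$, depending on parameters $s$ and $K$. Put $X_{8,3}=W^*$. For $n\ge9$ and $3\le d\le n-5$, define
\begin{equation}\label{rec}
X_{n,d}=X_{n-1,d}\cup\bigl(n*X_{n-1,d-1}\bigr).
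\end{equation}

\begin{lemma}\label{ind}
For $n\ge8$ and $2\le d\le n-4$, the complex $X_{n,d}$ is a stuck $d$-hypertree. Moreover, let $\sigma\subseteq[n]$, let $\alpha$ consist of its three smallest elements, and let $m+1$ be its fourth smallest element, with $m=n$ if $|\sigma|=3$. Suppose that $m\ge8$.
\begin{itemize}
\item[(i)] If $|\sigma|=d+1$, then $\sigma\in X_{n,d}$ if and only if $\alpha\in X_{m,2}$.
\item[(ii)] If $|\sigma|=e+1$, then $\sigma\in X_{n,d}^*$ if and only if $\alpha\in Y_m$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. In \eqref{rec} the deletion and link of $n$ are $X_{n-1,d}$ and $X_{n-1,d-1}$. So $X_{n,d}$ has complete $(d-1)$-skeleton, and it is anticollapsible by Lemma \ref{glue}. A ridge avoiding $n$ lies in two $d$-faces of the deletion. A ridge containing $n$ lies in two $d$-faces of the cone.

Claim (i) is trivial for $d=2$. For $d\ge3$ we have $n\ge m+d-2\ge d+6$, so \eqref{rec} applies. Deleting $n$ from the ground set, and from $\sigma$ if it occurs there, changes neither $\alpha$ nor $m$. This proves (i). Claim (ii) follows in the same way from the dual recursion $X_{n,d}^*=X_{n-1,d-1}^*\cup(n*X_{n-1,d}^*)$.
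\end{proof}

We give two lower bounds on $\mu(X_{n,d})$, one for low dimensions and one for high dimensions.

\begin{proposition}\label{low}
If $n\ge s+6$, then $\displaystyle\mu(X_{n,d})\ge\frac{s^2}{49}\binom{n-s-6}{d-2}$.
\end{proposition}

\begin{proof}
Let $C$ be one of the cores from Proposition \ref{dimtwo}. By Lemma \ref{ind}(i), $X_{n,d}$ contains $\alpha\cup\beta$ for all $\alpha\in C$ and all $(d-2)$-element subsets $\beta$ of $\{s+6,\dots,n\}$. The reduced cycles on these sets $\beta$ form a space of dimension $N=\binom{n-s-6}{d-2}$.

Suppose a family $F$ contains fewer than $N$ of these faces $\alpha\cup\beta$. Then some nonzero cycle vanishes on every $\beta$ that occurs among them. If $B$ is its support, then $\{\alpha\cup\beta:\alpha\in C,\ \beta\in B\}$ is a core that misses $F$. So a family meeting every core contains at least $N$ of the faces associated with $C$. Different cores $C$ give disjoint sets of faces, and Lemma \ref{core} finishes the proof.
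\end{proof}

\begin{proposition}\label{high}
If $n\ge x_0$, then $\displaystyle\mu(X_{n,d})\ge\Bigl(1-\frac1K\Bigr)\binom{n-x_0}{n-d-3}$.
\end{proposition}

\begin{proof}
In this proof $x$ ranges over the non-helpers with $x_0<x\le n$. Let $\phi_x$ be the copy of $\phi$ on $G_x$, extended by zero to the simplex on $[n]$. Let $a_x,b_x$ be the vertices in the roles of $1,2$, and put $\psi_x=\delta\phi_x+[a_x,b_x,x]$. This cochain is supported on triples that contain a marked edge of $G_x$. By (G3), it vanishes on every triangle of $Y_m$ for $m\ge x$.

Consider the space $\mathcal U$ of all $e$-cochains
\[
\Psi=\sum_x\psi_x\wedge\Lambda_x ,
\]
where $\Lambda_x$ is a linear combination of $(e-2)$-element subsets of $\{x+1,\dots,n\}$. For $e=2$ it is a scalar. We will show that $\mathcal U$ is large, and that each nonzero member gives a core.

\smallskip\noindent\emph{Step 1: supports.} We claim that
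\begin{itemize}
\item[($*$)] if $\psi_x\wedge\Lambda_x$ is nonzero on $\sigma$, then $\psi_x$ is nonzero on the three smallest elements of $\sigma$, and all other elements of $\sigma$ exceed $x$.
\end{itemize}
Indeed, $\sigma=\{p,q,z\}\cup\beta$, where $pq$ is marked in $G_x$, $\psi_x(p,q,z)\ne0$, and all elements of $\beta$ exceed $x$. The claim is clear if $z\le x$. Otherwise the three smallest elements are $p,q,z'$ with $z'>x$, and $\psi_x(p,q,z')=\phi_x(p,q)\ne0$.

By ($*$) and Lemma \ref{ind}(ii), every $\Psi\in\mathcal U$ is supported on non-faces of $X_{n,d}^*$. The complements of the sets in its support are therefore $d$-faces of $X_{n,d}$.

\smallskip\noindent\emph{Step 2: dimension.} Choose a triple $\alpha\subset S_x$ with $\psi_x(\alpha)\ne0$. It contains no marked edge of another copy of $G$. By ($*$), $\Psi(\alpha,\beta)=\psi_x(\alpha)\Lambda_x(\beta)$ whenever all elements of $\beta$ exceed $x$. So $\Psi$ determines every $\Lambda_x$. The number $\binom{n-x}{e-2}$ is nonincreasing in $x$, and each helper above $x_0$ is preceded by $K-1$ admissible values of $x$. Hence
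\[
\dim\mathcal U=\sum_x\binom{n-x}{e-2}\ge\Bigl(1-\frac1K\Bigr)\sum_{j=x_0+1}^n\binom{n-j}{e-2}=\Bigl(1-\frac1K\Bigr)\binom{n-x_0}{e-1}.
\]

\smallskip\noindent\emph{Step 3: cores.} Let $\Psi\in\mathcal U$, and let $\rho$ be a set of $e+2$ vertices. We show that $\Psi$ cannot be nonzero on exactly one facet of $\rho$. This is clear if $\delta\Psi(\rho)=0$, so assume otherwise. Since $\omega\wedge\omega=0$,
\[
\delta\Psi=-\sum_x[a_x,b_x,x]\wedge\delta\Lambda_x .
\]
So for some $x$, writing $a=a_x$ and $b=b_x$, we have $\rho=\{a,b,x\}\cup\gamma$ with $\ell:=\delta\Lambda_x(\gamma)\ne0$. Here $\gamma$ is listed in increasing order. At most one element of $\gamma$ is below $x$, so the four smallest elements of $\rho$ are $a,b,x$ and $z=\min\gamma$. By Lemma \ref{place}(i), no other index contributes to $\delta\Psi(\rho)$. Thus
\begin{equation}\label{sum}
-\ell=\delta\Psi(a,b,x,\gamma)=\Psi(b,x,\gamma)-\Psi(a,x,\gamma)+\cdots ,
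\end{equation}
with one term for each facet of $\rho$. It suffices to show that one of the two displayed terms is neither $0$ nor $-\ell$.

The three smallest elements of $\rho-a$ are $b,x,z$, and $x$ lies in no set $S_y$ with $y\ne x$. By ($*$), another copy $G_y$ can contribute to $\Psi(b,x,\gamma)$ only if $bz$ is marked in $G_y$. Likewise, it can contribute to $\Psi(a,x,\gamma)$ only if $az$ is marked in $G_y$.

If $z\in S_x$, no other copy contributes, by Lemma \ref{place}(i). Also $z<x$, so $\ell=\Lambda_x(\gamma-z)$. The two displayed terms are then $\psi_x(b,x,z)\,\ell$ and $-\psi_x(a,x,z)\,\ell$, and we are done by (G4).

If $z\notin S_x$, then $\gamma$ is disjoint from $S_x$. We have
\[
\psi_x\wedge\Lambda_x=\phi_x\wedge\delta\Lambda_x+[a,b,x]\wedge\Lambda_x ,
\]
so the copy $G_x$ contributes $\phi_x(b,x)\ell=\ell$ and $-\phi_x(a,x)\ell=-2\ell$ to the two displayed terms. By Lemma \ref{place}(ii), other copies affect at most one of them. The unaffected term is neither $0$ nor $-\ell$, as required.

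\smallskip
Steps 1 and 3 show that, for each nonzero $\Psi\in\mathcal U$, the complements of the sets in its support form a core of $X_{n,d}$. Given fewer than $\dim\mathcal U$ faces of dimension $d$, some nonzero $\Psi\in\mathcal U$ vanishes on all their complements, and its core misses them. Lemma \ref{core} and Step 2 give the result.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sharp}]
The upper bounds in both theorems follow from Proposition \ref{upper}. Take $X=X_{n,d}$. For any choice of $s$ and $K$, Lemma \ref{ind} gives part (a), the absence of free faces, and $\mu(X)\ge1$. By decreasing $\kappa$, we may therefore assume in part (b) that $n$ is large.

Suppose first that $d\le n/2$ and $n\ge120$. Let $s$ be the largest power of $7$ not exceeding $7+n/(2d)$. Then $s\ge n/(14d)$ and $n\ge s+6$. For $d\ge3$ put $\theta=(s+3)/(n-d)$. Then $\theta\le 20/n+1/d\le1/2$ and $\theta d\le11$, so
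\[
\binom{n-s-6}{d-2}\ge(1-\theta)^{d-2}\binom{n-3}{d-2}\ge4^{-11}\binom{n-3}{d-2}\ge4^{-11}\frac{d^2}{2n^2}\binom{n-3}{d}.
\]
The resulting inequality also holds for $d=2$. Proposition \ref{low} now gives (b).

For $d\ge x_0$, Proposition \ref{high} gives
\begin{equation}\label{ratio}
\frac{\mu(X)}{\binom{n-3}{d}}\ge\Bigl(1-\frac1K\Bigr)\prod_{i=0}^{x_0-4}\frac{d-i}{n-3-i}\ge\Bigl(1-\frac1K\Bigr)\Bigl(\frac{d-x_0}{n}\Bigr)^{x_0}.
\end{equation}
With $K=20$, this proves (b) for $d\ge n/2$ and $n\ge4x_0$. Theorem \ref{main} follows.

For Theorem \ref{sharp}, fix $K\ge\max\{20,2/\varepsilon\}$. The condition $(1-\eta)n\le d\le n-4$ forces $n\ge4/\eta$. So $(d-x_0)/n\ge1-\eta(1+x_0/4)$, and the right side of \eqref{ratio} is at least $1-\varepsilon$ when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each collapse removes two faces. By Theorem \ref{main}, the largest $d$-complex at which one can get stuck has $2\sum_{i\le d}\binom{n-1}{i}$ faces, counting the empty face. This gives (a).

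The lower bound in (b) is the case $d=\lfloor n/2\rfloor$ of Theorem \ref{main}. For the upper bound, let $X$ be any complex on $[n]$, and consider the pairs $(\sigma,\sigma+v)$ with $\sigma\in X$ and $\sigma+v\notin X$. A uniformly random maximal chain of subsets of $[n]$ contains at most one such pair, and contains a given one with probability $1/\bigl(n\binom{n-1}{|\sigma|}\bigr)$. So some $v$ is the added vertex in at most $\binom{n-1}{\lfloor(n-1)/2\rfloor}$ pairs. Matching $\sigma$ with $\sigma+v$ wherever possible is acyclic, and leaves at most one more than this number of critical cells.
\end{proof}

\section{Conclusions}

Theorem \ref{main} also limits what backtracking can achieve. Suppose that a collapsible complex $X'$ collapses to the $d$-complex $X$ in $k$ steps. A collapse of $X'$ to a point restricts to an acyclic matching on $X$. Its critical $d$-faces are those paired with $(d+1)$-faces of $X'$, and there are at most $k$ of these. So $k\ge\mu(X)$. After the worst collapse of the simplex, one must therefore undo $\Omega(2^n/\sqrt n)$ steps before a point can be reached.

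The best constant in Theorem \ref{main}(b) remains open when $d/n$ is bounded away from $1$, and our value of $\kappa$ is very small. The constant $1$ of Theorem \ref{sharp} does not hold over the whole range. In an acyclic $d$-complex, any nonempty family of $d$-faces has more ridges than members, so one of its ridges lies in at most $d$ members. Keep one of those members, delete the others, and repeat with the faces not yet considered. The kept faces contain no core, so $\mu(X)\le(1-1/d)\binom{n-1}{d}$. It would be interesting to find the optimal constant for $d=2$, and to know how it varies with the ratio $d/n$.

\end{document}
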